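\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{tikz-cd}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{definitions}[theorem]{Definitions}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\IN}{\mathbb N}
\newcommand{\IZ}{\mathbb Z}
\newcommand{\IQ}{\mathbb Q}
\newcommand{\IR}{\mathbb R}
\newcommand{\IC}{\mathbb C}
\newcommand{\IK}{\mathbb K}
\newcommand{\IL}{\mathbb L}
\newcommand{\cQ}{\mathcal Q}
\newcommand{\fm}{\mathfrak m}
\newcommand{\al}{\alpha}
\newcommand{\be}{\beta}
\newcommand{\ga}{\gamma}
\newcommand{\de}{\delta}
\newcommand{\la}{\lambda}
\newcommand{\La}{\Lambda}
\newcommand{\s}{\sigma}
\newcommand{\p}{\partial}
\newcommand{\rk}{\operatorname{rank}}
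\newcommand{\Mon}{\mathrm{Mon}}
\newcommand{\Pre}{\mathrm{Pre}}

\begin{document}
\title[A short proof of monomialization]{A short proof of monomialization\\ for quasianalytic morphisms}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the monomialization theorem of Belotto da Silva and Bierstone. A quasianalytic morphism of manifolds with normal crossings divisors becomes monomial after local blowings-up and power substitutions of its source and target. Local blowings-up suffice for real- or complex-analytic morphisms, and for algebraic morphisms over a field of characteristic zero. The proof is an induction on the dimension of the target, carried out along a valuation. It does not involve desingularization relative to a morphism, and it quotes neither resolution of singularities nor a composite function theorem.
\end{abstract}

\maketitle
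\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}\label{sec:intro}

This article concerns the monomialization theorem of Belotto da Silva and Bierstone \cite{BB}. According to that theorem, a mapping of quasianalytic class is given by monomials in suitable coordinates, once its source and target have been modified by local blowings-up and power substitutions. No power substitutions are needed in the analytic and algebraic cases. We prove the whole statement, including compatibility with divisors. Besides the implicit function theorem, we use only textbook facts about power series, valuations and convex cones.

Local monomialization is due to Cutkosky for algebraic morphisms along a valuation \cite{C1,C2}, and for analytic morphisms along an \'etoile \cite{C3}. The article \cite{BB} treats both categories, together with all real quasianalytic classes, without using valuations. Global results are known in every dimension if one allows modifications more general than smooth blowings-up \cite{AK,ADK,ATW}, and with smooth centres in dimension three \cite{C4}. Recent work of Jiang \cite{J1,J2} develops the approach through logarithmic Fitting ideals.

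The proofs closest to ours are those of \cite{C3} and \cite{BB}. Both treat the components of the morphism one at a time. Much of their work goes into desingularizing a function while the earlier components are kept monomial. In \cite{C3} this is done by following ten types of transformations. In \cite{BB} it is done by desingularizing ideals relative to a morphism, with control of the derivations tangent to the fibres, in a simultaneous induction on six assertions.

Our main observation is that this step can be left out. We allow the earlier components to lose their monomial form, and restore it afterwards by the inductive hypothesis. Nothing needs to be known about the blowings-up that restore it. A second simplification concerns the part of the new component that is constant along the fibres of the earlier ones. We remove it by elementary arguments, in place of the quasianalytic continuation theorem of \cite{BBC} and the reduction of the order of a relation in \cite[Sect.\,6]{BB}.

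\subsection{Monomialization theorems}\label{subsec:thms}
Let $\cQ$ be a real quasianalytic class (see \S\ref{subsec:germs}), or the class of real- or complex-analytic functions, or the class of algebraic functions over a field $\IK$ of characteristic zero. In the last case, manifolds are smooth varieties, and neighbourhoods and coordinates are \'etale. In the other cases, manifolds are countable at infinity.

Let $D$ and $E$ be simple normal crossings divisors on manifolds $M$ and $N$. A \emph{morphism} $\Phi:(M,D)\to(N,E)$ is a mapping of class $\cQ$ such that local equations of $E$ pull back to units times monomials in local equations of the components of $D$.

\begin{definition}\label{def:monomial}
The morphism $\Phi$ is \emph{monomial} if, for every $a\in M$, there are coordinates $(u,v,w)$ centred at $a$ and $(x,y,z)$ centred at $\Phi(a)$, in which $D=\{u_1\cdots u_r=0\}$, $E=\{x_1\cdots x_p\,y_1\cdots y_q=0\}$, and $\Phi$ is given by
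\[
\begin{aligned}
x_j&=u^{\al_j} &&(1\le j\le p),\qquad & y_k&=u^{\be_k}(c_k+v_k) &&(1\le k\le q),\\
z_l&=v_l &&(q<l\le s), & z_l&=0 &&(s<l\le s').
\end{aligned}
\]
Here the $\al_j\in\IN^r$ are linearly independent, each $\be_k\in\IN^r$ is a nonzero element of their $\IQ$-span, and the constants $c_k$ are nonzero. In the algebraic case, $a$ is a closed point and the formulas are read over its residue field.
\end{definition}

\begin{definitions}\label{def:local}
A \emph{local blowing-up} is a blowing-up of an open subset with smooth centre. It is \emph{compatible} with the divisor if the centre has normal crossings with it. The new divisor is the inverse image of the old one together with the exceptional divisor. As in \cite{BB}, centres of codimension one are allowed; they only enlarge the divisor.

A compatible \emph{local power substitution} is given over a coordinate chart by $u_i=\pm\tilde u_i^{k_i}$, where $u_1\cdots u_r=0$ is the divisor and the other coordinates are unchanged.

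A family $\{\s_\la:V_\la\to M\}$ is a \emph{semiproper covering} if every compact subset of $M$ is a finite union of images of compact subsets of the $V_\la$.
\end{definitions}

\begin{theorem}[Monomialization]\label{thm:main}
Let $\Phi:(M,D)\to(N,E)$ be a morphism of class $\cQ$. There is a countable family, finite in the algebraic case, of commutative diagrams
\begin{equation}\label{eq:main}
\begin{tikzcd}
(V_\la,D_\la)\arrow{r}{\s_\la}\arrow{d}{\Phi_\la} & (M,D)\arrow{d}{\Phi}\\
(W_\la,E_\la)\arrow{r}{\tau_\la} & (N,E)
\end{tikzcd}
\end{equation}
with the following properties.
\begin{enumerate}
\item Each $\s_\la$ and $\tau_\la$ is a finite composite of compatible local blowings-up and local power substitutions. In the analytic and algebraic cases, only local blowings-up occur.
\item The $\s_\la$ cover $M$ and the $\tau_\la$ cover $N$. In the quasianalytic and analytic cases, both coverings are semiproper.
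\item Each $\Phi_\la$ is monomial.
\end{enumerate}
\end{theorem}

This is \cite[Thms.\,1.5, 1.6]{BB}, where $\Phi$ is assumed proper in the non-algebraic cases. The local versions \cite[Thms.\,1.11, 1.12]{BB} follow by keeping finitely many diagrams over a neighbourhood of a point. We do not reprove the separate statement \cite[Thm.\,1.17]{BB} on tangent derivations, which our argument does not need.

We deduce Theorem \ref{thm:main} by compactness from a statement about germs. Its terms are defined in Section \ref{sec:classes}. Roughly, a generic point selects a point on each successive blowing-up and defines a valuation, and a standard morphism is a monomial morphism with $q=0$.

\begin{theorem}[Monomialization along a generic point]\label{thm:germ}
A morphism of germs whose source is equipped with a generic point has a standard modification.
\end{theorem}

\begin{remark}\label{rem:idea}
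\emph{Outline of the proof.} Write the morphism as $(\Phi,\psi)$, where $\psi$ is the last component. By induction on the dimension of the target, $\Phi$ can be made standard whenever we wish, and we may suppose it dominant. There are two steps.

\smallskip\noindent
I. \emph{The logarithmic Jacobian ideal of $(\Phi,\psi)$ is made zero, or principal and monomial} (\S\ref{subsec:pre}). Suppose that $\Phi$ does not involve some coordinate $w$ transverse to the divisor. We monomialize the single function $\p\psi/\p w$, and this reduces the problem to a source of lower dimension. If there is no such $w$, we monomialize the coefficients of the relative differential of $\psi$ in a basis of forms $du_i/u_i$. Rational independence of values forces these forms to remain independent when $\Phi$ is made standard again.

\smallskip\noindent
II. \emph{The remainder is removed} (Section \ref{sec:premon}). Modulo the Jacobian ideal, $\psi$ is now constant along the fibres of $\Phi$. After a power substitution, this remainder comes from the target and can be subtracted. Without power substitutions, we subtract the part that comes from the target. What is left lets us replace a finitely generated abelian group by a proper quotient, and this cannot continue indefinitely.
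\end{remark}

\subsection{Sources of the techniques}
Lemma \ref{lem:perron} is a form of the Perron transformations of Zariski \cite{Z}; compare \cite{Gow}. Proposition \ref{prop:res} is Zariski's reduction of order combined with a Tschirnhausen transformation, as in \cite[Sect.\,4]{BM} and \cite{C3}. Independent variables, and the splitting of a series according to the cosets of a lattice, come from \cite{C2,C3}. Our generic points play the part of Hironaka's \'etoiles \cite{Hir}.

From \cite{BB} we take the logarithmic criterion for monomiality, the passage through a pre-monomial form (also present in \cite{C3}), and the idea of restricting to faces of a cube in \S\ref{subsec:real}. The conclusion of Step I is close to the monomialization of first integrals in \cite{BdS}. The termination argument in Step II is modelled on the finiteness of the characteristic exponents of a Puiseux series.

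\section{Quasianalytic classes and generic points}\label{sec:classes}

\subsection{Germs}\label{subsec:germs}
A \emph{real quasianalytic class} consists of sheaves of algebras of $\mathcal C^\infty$ functions on the spaces $\IR^m$. It contains the polynomials, and is closed under composition, local inversion and division by a coordinate. Moreover, a germ with zero Taylor series is zero.

Until \S\ref{subsec:cover}, $\IK$ is $\IR$ or $\IC$, or an algebraically closed field in the algebraic case. The letters $M$ and $N$ denote germs, at a point $0$, of manifolds with divisors $D$ and $E$. We write $\cQ_M$ for the local ring and $\fm_M$ for its maximal ideal. In the algebraic case $\cQ_M$ is the henselian local ring, that is, the ring of algebraic power series in any system of coordinates. In every case:
\begin{enumerate}
\item[(Q1)] The Taylor homomorphism $f\mapsto\hat f$ is injective. The class is closed under composition, differentiation and implicit functions. In particular, a germ with value $1$ at $0$ has all rational powers.
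\item[(Q2)] A monomial in the coordinates that divides $\hat f$ also divides $f$.
\end{enumerate}
In a quasianalytic class, a partial derivative is obtained by dividing a difference by the increment. For (Q2), if a coordinate divides $\hat f$, then $f$ vanishes on the corresponding hyperplane by quasianalyticity, so we can divide and repeat.

Coordinates $(u,v)$ centred at $0$ are \emph{adapted} if $D=\{u_1\cdots u_r=0\}$. We then call the $v_l$ \emph{transverse} coordinates. A germ $f$ is \emph{normal} if it is a unit times $u^\ga$, with $\ga\in\IN^r$. Thus a morphism is a mapping that pulls normal functions back to normal functions. It is \emph{dominant} if its Jacobian matrix has a nonzero minor of size $\dim N$. We denote a function or form and its pull-backs by the same symbol.

\subsection{Generic points}\label{subsec:generic}
In the quasianalytic and analytic cases, a \emph{generic point} of $M$ is an ultrafilter $\xi$ that converges to $0$ and contains no nowhere dense set. In the algebraic case, it is an injective local $\IK$-homomorphism $\xi:\cQ_M\to R$, where $R$ is a valuation ring with residue field $\IK$ and algebraically closed fraction field. We need three properties.
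\begin{enumerate}
\item[(G1)] The point $\xi$ defines a valuation $\nu$ on the fraction field of $\cQ_M$, which is zero on units and positive on $\fm_M$.
\item[(G2)] A dominant morphism $\Phi:M\to N$ sends $\xi$ to a generic point $\Phi(\xi)$, whose valuation is $f\mapsto\nu(f\circ\Phi)$.
\item[(G3)] Under a blowing-up with smooth centre, $\xi$ has a unique lifting. It is a generic point of the germ at some point over $0$.
\end{enumerate}

Consider first an ultrafilter. On a connected open set, the points at which a function of class $\cQ$ is flat form an open and closed subset. So a nonzero germ has nowhere dense zero set, and \emph{a germ that vanishes on a member of $\xi$ is zero}. The quotients $f/g$ that are bounded on a member of $\xi$ form a valuation ring, since $\xi$ contains $\{|f|\le|g|\}$ or its complement. This gives (G1). A dominant morphism is a submersion on a dense open set near $0$, so inverse images of nowhere dense sets are nowhere dense. This gives (G2). A blowing-up is an isomorphism between dense open sets, so $\xi$ lifts uniquely. The lifting converges by properness, which gives (G3).

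In the algebraic case, (G1) and (G2) are clear, and (G3) is the valuative criterion of properness. Note that $R$ is henselian, so a local embedding into $R$ of the local ring of a smooth variety extends uniquely to the henselization. The extension is injective, because the henselization is a domain algebraic over the local ring.

\subsection{Modifications}\label{subsec:modif}
We use three operations, each written in arbitrary adapted coordinates $(u,v)$.
\begin{itemize}
\item \emph{Adding a hypersurface} $\{v_l=0\}$ to the divisor. This is a blowing-up with centre of codimension one.
\item A \emph{combinatorial blowing-up}, with centre $\{u_i=u_j=0\}$, followed by passage to the germ at a point over $0$. Up to exchange of $i$ and $j$, this replaces the coordinate $u_i$ by $u_i/u_j-c$, for some $c\in\IK$, and keeps all the others. The new coordinate is transverse if $c\ne0$, and defines a component of the divisor if $c=0$.
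\item In the real quasianalytic case only, a \emph{power substitution} $u_i=\tilde u_i^{\,k}$, $i=1,\dots,r$.
\end{itemize}

From now on, every source $M$ carries a generic point $\xi$. A \emph{modification of $M$} is a finite sequence of these operations that follows $\xi$. For a blowing-up, this means that we take the point given by (G3). For a power substitution, we require the orthant $\{u_1>0,\dots,u_r>0\}$ to belong to $\xi$, and we lift $\xi$ to the positive orthant.

A \emph{modification of a morphism} $\Phi:M\to N$ is a morphism $\Phi':M'\to N'$ with $\tau\circ\Phi'=\Phi\circ\s$. Here $\s$ is a modification of $M$, and $\tau$ is a finite sequence of the operations above. We usually keep the names $M$, $N$, $\Phi$ after a modification. Normal functions remain normal and dominant morphisms remain dominant.

Let $(u,v)$ and $(x,z)$ be adapted coordinates of $M$ and $N$, with $E=\{x_1\cdots x_p=0\}$. Set
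\[
\La_M:=\sum_{i=1}^r\IZ\,\nu(u_i),\qquad \La_N:=\sum_{j=1}^p\IZ\,\nu(x_j\circ\Phi)\subset\La_M .
\]
These are the groups generated by the values of the normal functions, so they can only grow under modification. We call $D$ \emph{independent} if $\rk\La_M=r$, and $E$ \emph{independent} if $\rk\La_N=p$.

\begin{definition}\label{def:standard}
A morphism $\Phi$ is \emph{standard} if $D$ and $E$ are independent and, in suitable adapted coordinates $(u,v,w)$ and $(x,z,z')$, it is given by
\begin{equation}\label{eq:standard}
x=u^A,\qquad z=v,\qquad z'=0 .
\end{equation}
The first equation means $x_j=u^{\al_j}$, where the $\al_j$ are the rows of a $p\times r$ matrix $A$ of rank $p$. The transverse coordinates $w$ are called \emph{free}. Any of the groups of variables may be empty. The morphism is dominant exactly when $z'$ is empty.
\end{definition}

\section{Combinatorial blowings-up and the logarithmic Jacobian ideal}\label{sec:log}

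Let $\Omega_M$ be the free $\cQ_M$-module with basis $du_i/u_i$, $dv_l$. It contains $df/f$ for every normal $f$, so a morphism $\Phi:M\to N$ pulls $\Omega_N$ back into $\Omega_M$. Let
\[
\omega:=\bigwedge_j\frac{dx_j}{x_j}\wedge\bigwedge_l dz_l
\]
be the generator of the top exterior power of $\Omega_N$ given by adapted coordinates. The \emph{logarithmic Jacobian ideal} $J(\Phi)\subset\cQ_M$ is generated by the coefficients of the pull-back of $\omega$ in $\bigwedge\Omega_M$. It does not depend on the coordinates.

Given $\psi\in\fm_M$, we regard $(\Phi,\psi)$ as a morphism to $N\times\IK$, with divisor $E\times\IK$ and last coordinate $t$. Thus $J(\Phi,\psi)$ is generated by the coefficients of $\omega\wedge d\psi$.

\begin{remark}\label{rem:comb}
The formulas of \S\ref{subsec:modif} show that combinatorial blowings-up and power substitutions take a basis of $\Omega$ to a basis. So, under these operations in the source or target, $J$ is replaced by its pull-back. A combinatorial blowing-up does not change $\La$ and does not increase the number of components of the divisor. It therefore preserves independence, as does a power substitution.
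\end{remark}

\begin{lemma}[Perron transformations]\label{lem:perron}
Let $\Phi:M\to N$ be a morphism. By combinatorial blowings-up, we can arrange that
\begin{enumerate}
\item finitely many given normal functions on $M$, or on $N$, are totally ordered by divisibility;
\item $D$ and $E$ are independent.
\end{enumerate}
The assertions about $M$ and $D$ require no change of the target.
\end{lemma}

\begin{proof}
Suppose that $\ga\in\IZ^r$ has entries of both signs. Let $\ga_i$ be its largest entry and $\ga_j$ its smallest, and blow up $\{u_i=u_j=0\}$. At any point over $0$, $u^\ga$ is a unit times a Laurent monomial. The new exponent is obtained by deleting one or both of $\ga_i,\ga_j$ and inserting $\ga_i+\ga_j$. Now $\ga_j<\ga_i+\ga_j<\ga_i$. So either $\max\ga-\min\ga$ decreases, or it is unchanged and fewer entries are extremal. After finitely many steps, $u^\ga$ or $u^{-\ga}$ is normal. Applying this to the quotients of the given functions, we get (1) for $M$.

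If $\ga\neq0$ and the number of components never drops in this process, then the final exponent is nonzero, so $\nu(u^\ga)\neq0$. Hence a nontrivial relation among the $\nu(u_i)$ allows us to decrease $r$. This proves (2) for $D$.

The morphism $\Phi$ lifts to the blowing-up of $\{x_i=x_j=0\}$ as soon as one of $x_i,x_j$ divides the other in $\cQ_M$. We can arrange this by (1) for $M$. The same argument therefore applies to $N$ and $E$.
\end{proof}

In particular, \emph{a Laurent monomial in $x$ of positive value belongs to $\fm_N$ after combinatorial blowings-up}. To see this, apply (1) to its numerator and denominator.

\begin{lemma}[Logarithmic rank]\label{lem:rank}
Let $f_1,\dots,f_p\in\cQ_M$ be normal functions with $\IQ$-linearly independent values, and let $g_1,\dots,g_s\in\fm_M$.
\begin{enumerate}
\item After multiplying the $u_i$ by units, we have $f_j=c_ju^{\al_j}$, with constants $c_j\ne0$ and linearly independent $\al_j$.
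\item The forms $df_j/f_j$, $dg_l$ are part of a basis of $\Omega_M$ if and only if $(u,g)$ is part of a coordinate system.
\end{enumerate}
Consequently, if $D$ and $E$ are independent, then $J(\Phi)=(1)$ if and only if $\Phi$ is standard and dominant.
\end{lemma}

\begin{proof}
Write $f_j=c_ju^{\al_j}U_j$ with $U_j(0)=1$. The matrix with rows $\al_j$ has rank $p$, because the values are independent. Let $(b_{ij})$ be a rational right inverse, and replace $u_i$ by $u_i\prod_jU_j^{b_{ij}}$. This proves (1).

Modulo $\fm_M\Omega_M$, the $df_j/f_j$ are now independent combinations of the $du_i/u_i$, while $dg_l\equiv\sum_k(\p g_l/\p v_k)(0)\,dv_k$. This proves (2). For the last assertion, take $f=x$ and $g=z$, and absorb $c_j$ into $x_j$.
\end{proof}

The next lemma is needed only in \S\ref{subsec:an}.

\begin{lemma}[Base change]\label{lem:base}
In the analytic and algebraic cases, suppose that $J(\Phi)=(1)$. Every modification $N'\to N$ that follows $\Phi(\xi)$ can be completed to a modification $\Phi':M'\to N'$ of $\Phi$ such that, for all $\psi\in\fm_M$,
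\[
J(\Phi')=(1),\qquad J(\Phi',\psi)=J(\Phi,\psi)\,\cQ_{M'},\qquad \La_{M'}=\La_M+\La_{N'}.
\]
\end{lemma}

\begin{proof}
It is enough to treat one operation. A combinatorial blowing-up is lifted as in the proof of Lemma \ref{lem:perron}, and Remark \ref{rem:comb} applies. The lifted morphism reaches the prescribed point of the blowing-up, by the uniqueness in (G3).

Suppose that $\{z_1=0\}$ is added to $E$. Since $J(\Phi)=(1)$, the form $dz_1$ is part of a basis of $\Omega_M$. So $z_1$ is a transverse coordinate of $M$, by Lemma \ref{lem:rank}(2), and we add $\{z_1=0\}$ to $D$ too. Both groups $\La$ acquire the generator $\nu(z_1)$. Every term of $\omega$ and of $\omega\wedge d\psi$ contains $dz_1$. These two forms are now divided by $z_1$, while $dz_1/z_1$ replaces $dz_1$ in the basis. Their coefficients are therefore unchanged.
\end{proof}

\begin{lemma}[Nearby points]\label{lem:open}
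A morphism of coordinate charts given by \eqref{eq:standard} is monomial at every point.
\end{lemma}

\begin{proof}
At a given point, write $u=(u',u'')$, where $u'$ consists of the $u_i$ that vanish there. Split each row of $A$ accordingly as $(\al'_j,\al''_j)$. After rescaling $u''$ and $x$, and translating $v$, $w$, $z$, we may assume that $u''=(1,\dots,1)$ and $v=0$, $w=0$ at the point.

Number the rows so that $\al'_1,\dots,\al'_k$ form a basis of the span of all the $\al'_j$. By multiplying the $u'_i$ by products of rational powers of the $u''_l$, we can make $\al''_j=0$ for $j\le k$. The remaining $\al''_j$ are then independent, since the rank is still $p$. So the functions $v'_j:=(u'')^{\al''_j}-1$, $j>k$, extend $(u',v,w)$ to part of a coordinate system, and $x_j=(u')^{\al'_j}(1+v'_j)$. In the notation of Definition \ref{def:monomial}, $x_j$ is a variable $y$ if $\al'_j\neq0$, and $x_j-1$ is a variable $z$ if $\al'_j=0$.
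\end{proof}

\section{Desingularization of a function}\label{sec:res}

We call $M$ \emph{maximal} if $D$ is independent and no modification increases $\rk\La_M$. This rank is at most $\dim M$, so every $M$ has a maximal modification, by Lemma \ref{lem:perron}.

We write $M=M_0\times\IK$ to indicate adapted coordinates $(y,w)$, where $w$ is a single transverse coordinate and $y=(u,v)$. The germ $M_0$, with coordinates $y$, carries the image of $\xi$. A modification of $M_0$, multiplied by the identity of $\IK$, is a modification of $M$.

A modification $M'\to M$ is \emph{triangular} if its divisor is independent and $M'=M_0'\times\IK$ has coordinates $(y',w')$ such that
\[
y\ \text{ depends only on }y',\qquad \p w/\p w'\ \text{ is normal}.
\]
A composite of triangular modifications is triangular. A triangular modification of a maximal germ is maximal.

\begin{proposition}\label{prop:res}
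Let $f\in\cQ_M$ be nonzero.
\begin{enumerate}
\item There is a modification after which $f$ is normal.
\item If $M=M_0\times\IK$ is maximal, the modification can be chosen triangular.
\end{enumerate}
\end{proposition}

\begin{proof}
We use induction on $m=\dim M$, and may assume that $M$ is maximal.

Suppose first that $r=m$. By Dickson's lemma, $\hat f$ has finitely many minimal exponents $\ga_i$, and $\hat f=\sum u^{\ga_i}U_i$ with invertible formal series $U_i$. Order the $u^{\ga_i}$ by divisibility. Their values are distinct, so one of them strictly divides all the others. Then $f$ is normal, by (Q2).

If $r<m$, it is enough to prove (2). By induction and Lemma \ref{lem:perron}, finitely many nonzero functions of $y$ can be made normal and ordered by divisibility, by a triangular modification that leaves $w$ unchanged.

Let $a_j(y):=(\p^jf/\p w^j)(y,0)/j!$. Finitely many nonzero $\hat a_j$ generate the ideal of all the $\hat a_j$ in $\IK[\![y]\!]$. Make these finitely many functions normal and ordered. The smallest then divides $\hat f$, and hence $f$. So $f$ is a normal function times a function $F$ such that $F(0,w)$ has finite order $e$. If $e=0$, we are done. It remains to show that $e$ can be decreased if it is positive.

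Solve $\p^{e-1}F/\p w^{e-1}=0$ as $w=\varphi(y)$, and replace $w$ by $w-\varphi(y)$. Then
\[
F=U(y,w)\,w^e+\sum_{j\le e-2}b_j(y)\,w^j,\qquad U(0)\ne0 .
\]
Make the nonzero $b_j$ normal, and put $b_e:=1$. Add $\{w=0\}$ to the divisor. By Lemma \ref{lem:perron}, we can order the nonzero terms $b_jw^j$ by divisibility and make the divisor independent. By maximality, the new divisor has exactly $r$ components $u'_1,\dots,u'_r$. By Lemma \ref{lem:rank}(1), we may write
\[
u_i=c_i\,(u')^{\be_i}\quad(1\le i\le r),\qquad w=(u')^{\be}(c+w'),
\]
where the $\be_i$ are independent, $c\neq0$, and $w'$ is a function vanishing at $0$.

The forms $du_i/u_i$, $dv_l$, $dw/w$ are a basis of $\Omega_{M'}$, by Remark \ref{rem:comb}. Hence so are $du'_i/u'_i$, $dv_l$, $dw'$, and $(u',v,w')$ is a coordinate system. The modification is therefore triangular, with $y'=(u',v)$.

Let $(u')^\de$ generate the ideal of the terms $b_jw^j$, and put $F':=F/(u')^\de$. The quotients $b_j\,(u')^{j\be-\de}$ are functions of $y'$ alone, and at least one is a unit. On $\{y'=0\}$ we have $y=0$ and $w=0$, so $U$ is constant there. Thus $F'(0,w')=P(c+w')$, where $P$ is a nonzero polynomial of degree at most $e$ with no term of degree $e-1$. In characteristic zero, a nonzero root of such a polynomial has multiplicity less than $e$. So $F'(0,w')$ has order less than $e$.
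\end{proof}

\section{Pre-monomial morphisms}\label{sec:premon}

The following is a variant of \cite[Def.\,5.25]{BB}, stated without coordinates.

\begin{definition}\label{def:premon}
A morphism $\Psi=(\Phi,\psi):M\to N\times\IK$ is \emph{pre-monomial} if $D$ and $E$ are independent, $J(\Phi)=(1)$, and $J(\Psi)=(\mu)$, where $\mu$ is zero or normal.
\end{definition}

This property and the ideal $(\mu)$ are preserved by combinatorial blowings-up and power substitutions of $M$ and $N$. They are also preserved when the coordinate $t$ is replaced by $t-h$, with $h\in\fm_N$. The aim of this section is the following result.

\begin{proposition}\label{prop:premon}
A pre-monomial morphism has a standard modification.
\end{proposition}

\subsection{The remainder}\label{subsec:rem}
Let $\Psi$ be pre-monomial. By Lemma \ref{lem:rank}, $\Phi$ is given by $x=u^A$, $z=v$ in adapted coordinates $(u,v,w)$. If $\mu\ne0$, we take $\mu=u^\ga$. The annihilator of the forms $dx_j/x_j$, $dz_l$ is spanned by the vector fields
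\begin{equation}\label{eq:fields}
\frac{\p}{\p w_l},\qquad\qquad \sum_i\eta_i\,u_i\frac{\p}{\p u_i}\quad(\eta\in\IQ^r,\ A\eta=0).
\end{equation}
Hence $J(\Psi)$ is generated by the functions $X\psi$, where $X$ runs over the fields \eqref{eq:fields}. A function is annihilated by all these fields if and only if it does not involve $w$, and every exponent of $u$ in its Taylor series lies in the $\IQ$-span of the rows of $A$.

\begin{lemma}\label{lem:remainder}
There is a function $g(u,v)\in\fm_M$, annihilated by the fields \eqref{eq:fields}, such that $\psi\equiv g\pmod{\mu}$.
\end{lemma}

\begin{proof}
If $\mu=0$, take $g=\psi$. Otherwise, let $P_i$ send a function to the sum of the terms of degree less than $\ga_i$ in its Taylor expansion with respect to $u_i$. This operator preserves $\cQ_M$. Put $g:=\psi-\prod_i(1-P_i)\,\psi$. Then $\hat g$ is the sum of the terms of $\hat\psi$ not divisible by $u^\ga$, so $u^\ga$ divides $\psi-g$. Each field $X$ in \eqref{eq:fields} preserves exponents of $u$, and $u^\ga$ divides $X\psi$. Hence $Xg=0$.
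\end{proof}

\begin{lemma}\label{lem:finish}
Proposition \ref{prop:premon} holds if $\psi\in(\mu)$.
\end{lemma}

\begin{proof}
If $\mu=0$, then $\psi=0$ and $\Psi$ is standard. Otherwise, write $\psi=u^\ga S$. If $S$ is a unit, then $\psi$ is normal and $\omega\wedge d\psi/\psi$ has a unit coefficient.

Suppose that $S(0)=0$. Then $u^{-\ga}X\psi$ vanishes at $0$ for every field $X$ of the second kind in \eqref{eq:fields}. So some $\p S/\p w_l$ is a unit. Take $S$ as the coordinate $w_l$, and add $\{w_l=0\}$ to $D$. Again $\psi$ is normal and $\omega\wedge d\psi/\psi$ has a unit coefficient.

In both cases we can add $\{t=0\}$ to the divisor of the target, after which $J(\Psi)=(1)$. Lemmas \ref{lem:perron}(2) and \ref{lem:rank} complete the proof.
\end{proof}

\subsection{The real quasianalytic case}\label{subsec:real}

\begin{proof}[Proof of Proposition \ref{prop:premon}, with power substitutions]
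We show that $g=h\circ\Phi$ for some $h\in\cQ_N$, after power substitutions and combinatorial blowings-up. We can then replace $t$ by $t-h$ and apply Lemma \ref{lem:finish}.

Multiply the $u_i$ and $x_j$ by nonzero constants, keeping $x=u^A$, so that two conditions hold. First, $u\in(0,1]^r$ on a member of $\xi$. Second, $g$ is defined and annihilated by \eqref{eq:fields} on a neighbourhood of $[0,1]^r\times B$, where $B$ is a ball about $0$ in the variables $v$. The fibres of $u\mapsto u^A$ in $(0,1]^r$ are convex in the coordinates $\log u_i$, and their directions lie in $\ker A$. Therefore $g(u,v)$ depends only on $(u^A,v)$ on $(0,1]^r\times B$.

For $u\in(0,1]^r$, the vector $-\log x=A(-\log u)$ lies in the cone spanned by the columns of $A$. By Carath\'eodory's theorem, it lies in the cone spanned by $p$ linearly independent columns, with indices in some set $I$. There are finitely many choices of $I$, so one choice works on a member of $\xi$. Let $\rho_i\in\IQ^p$, $i\in I$, be the rows of the inverse of the corresponding square submatrix. Put
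\[
\theta_i(x):=x^{\rho_i}\quad(i\in I),\qquad \theta_i(x):=1\quad(i\notin I).
\]
On a member of $\xi$, we have $\theta(x)\in(0,1]^r$ and $\theta(x)^A=x$, and therefore
\begin{equation}\label{eq:section}
g(u,v)=g(\theta(x),z).
\end{equation}

Let $k$ be a common denominator of the $\rho_i$, and substitute $u_i=\tilde u_i^{\,k}$, $x_j=\tilde x_j^{\,k}$, with $\tilde x=\tilde u^A$. For $i\in I$, $\theta_i$ is now a nonconstant Laurent monomial in $\tilde x$. Its value is nonnegative because it is bounded on a member of $\xi$, and nonzero because $E$ is independent. After combinatorial blowings-up, these $\theta_i$ belong to $\fm_N$.

Now $\theta$ is a mapping of class $\cQ$ on $N$, and $\theta(0)$ is a vertex of $[0,1]^r$. So $h:=g(\theta,z)$ belongs to $\cQ_N$. By \eqref{eq:section}, $g-h\circ\Phi$ vanishes on a member of $\xi$, and is therefore zero.
\end{proof}

\subsection{The analytic and algebraic cases}\label{subsec:an}
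Since $D$ is independent, $\be\mapsto\nu(u^\be)$ identifies $\IZ^r$ with $\La_M$. The subgroup $\La_N$ is then generated by the rows of $A$.

\begin{lemma}\label{lem:descent}
Suppose that every exponent of $u$ in $f(u,v)\in\cQ_M$ lies in $\La_N$. Then, after combinatorial blowings-up, $f=h\circ\Phi$ with $h\in\cQ_N$.
\end{lemma}

\begin{proof}
The monoid $\La_N\cap\IN^r$ is generated by its finitely many minimal nonzero elements $\be_1,\dots,\be_k$. Choose one expression of each element as a sum of the $\be_i$. This gives a power series $H$, with the same coefficients as $f$, such that $f=H(u^{\be_1},\dots,u^{\be_k},v)$.

Each $u^{\be_i}$ is a Laurent monomial in $x$ of positive value. After combinatorial blowings-up, which do not depend on $f$, it is the pull-back of some $\theta_i\in\fm_N$. The formal series $h:=H(\theta,z)$ then pulls back to $f$.

In the analytic case, $H$ converges, because the degree of a term of $f$ is at most a fixed multiple of the degree of the corresponding term of $H$. So $h$ converges.

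In the algebraic case, $\omega\wedge df=0$. By the Jacobian criterion, there is a nontrivial polynomial relation $P(x,z,f)=0$. The modified morphism is standard and dominant, by Lemma \ref{lem:rank}, so pull-back is injective on formal series. Hence $P(x,z,h)=0$, and $h$ is algebraic.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:premon}, without power substitutions]
Let $G:=\La_M/\La_N$. We find a modification of $\Psi$ that is either standard, or pre-monomial with $G$ replaced by a proper quotient. This suffices, since $G$ is a finitely generated abelian group.

Let $T$ be the torsion subgroup of $G$. Every exponent of $u$ in $g$ has its class in $T$. Write $g=\sum_{\chi\in T}g_\chi$, where $g_\chi$ collects the terms of class $\chi$. Each $g_\chi$ belongs to $\cQ_M$. In the analytic case, it is a subseries of a convergent series. In the algebraic case, extend each character of $T$ to a homomorphism $G\to\IK^*$, which is given by a point $\zeta\in(\IK^*)^r$. Then $g_\chi$ is a linear combination of the finitely many series $g(\zeta_1u_1,\dots,\zeta_ru_r,v)$.

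For each $\chi\ne0$ with $g_\chi\neq0$, choose $\de_\chi\in\IN^r$ of class $-\chi$. A suitable multiple of any exponent of $g_\chi$ will do. By Lemma \ref{lem:descent}, we can assume that
\[
g_0=h_0\circ\Phi,\qquad u^{\de_\chi}g_\chi=h_\chi\circ\Phi,\qquad h_0,h_\chi\in\cQ_N .
\]
Make the $h_\chi$ normal by Proposition \ref{prop:res}(1), applied to $N$. Lift this modification by Lemma \ref{lem:base}, and make the divisors independent by Lemma \ref{lem:perron}. The morphism is still pre-monomial, with the same $\mu$, and $G$ maps onto the new group $\La_M/\La_N$. If this map is not injective, we are done. Assume that it is an isomorphism.

Each nonzero $g_\chi$, $\chi\neq0$, is now normal. Its value has class $\chi$, because $\nu(h_\chi)\in\La_N$. In particular, these values are distinct. Order these $g_\chi$ by divisibility, together with $\mu$ if $\mu\ne0$. Then $g^*:=g-g_0$ is either zero, or normal with value of some class $\chi\in T\setminus\{0\}$. Replace $t$ by $t-h_0$, so that $\psi\equiv g^*\pmod\mu$. If $g^*\in(\mu)$, Lemma \ref{lem:finish} applies.

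Otherwise $\mu\in g^*\fm_M$, so $\psi$ is $g^*$ times a unit. Add $\{t=0\}$ to the divisor of the target. Then $J(\Psi)$ is generated by $\mu/\psi$, which is zero or normal. Make the divisor of the target independent by Lemma \ref{lem:perron}. Its group is $\La_N+\IZ\,\nu(\psi)$, which has rank $p$ since $\chi$ is torsion. So the new target has adapted coordinates $(x',z,t')$, with $p$ divisorial coordinates $x'$.

Combinatorial blowings-up keep the transverse coordinates $z$, in the source as well as in the target. Hence $\Phi':=(x',z)$ satisfies $J(\Phi')=(1)$, by Lemma \ref{lem:rank}(2). Thus $(\Phi',t')$ is pre-monomial, and its group is $G/\langle\chi\rangle$.
\end{proof}

For the plane branch $u\mapsto(u^4,u^6+u^7)$, for example, the successive groups are $\IZ/4\IZ$, $\IZ/2\IZ$ and $0$.

\section{Proof of monomialization}\label{sec:proof}

\subsection{The inductive scheme}
Consider the following assertions. In both, the source has arbitrary dimension and an arbitrary generic point.

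\medskip\noindent
$\Mon(n)$. Every morphism with target of dimension $n$ has a standard modification.

\medskip\noindent
$\Pre(n)$. Let $\Phi:M\to N$ be dominant, with $\dim N=n$, and let $\psi\in\fm_M$. There is a modification of $\Phi$ after which $(\Phi,\psi)$ is pre-monomial.

\medskip
The assertion $\Mon(0)$ is Lemma \ref{lem:perron}(2). We show that $\Mon(n)$ implies $\Pre(n)$, and that the two together imply $\Mon(n+1)$. This will prove Theorem \ref{thm:germ}.

\subsection{Pre-monomialization}\label{subsec:pre}

\begin{proof}[Proof that $\Mon(n)$ implies $\Pre(n)$]
We use induction on $m=\dim M$. Choose a modification of $\Phi$ for which $\rk\La_M+\rk\La_N$ is as large as possible. Neither rank can change under further modification. By $\Mon(n)$, we may also assume that $\Phi$ is standard:
\[
x=u^A,\qquad z=v .
\]
In particular, $M$ is maximal. There are two cases, and the first includes $m=0$.

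\medskip\noindent
\emph{Case 1: there is no free coordinate.} Number the $u_i$ so that the values of $x_1,\dots,x_p,u_{p+1},\dots,u_r$ are independent. The forms $dx_j/x_j$, $dz_l$ and $du_i/u_i$, $i>p$, are then a basis of $\Omega_M$. So there are $f_i\in\cQ_M$ such that
\begin{equation}\label{eq:rel}
\omega\wedge\Big(d\psi-\sum_{i>p}f_i\,\frac{du_i}{u_i}\Big)=0 .
\end{equation}

Make the nonzero $f_i$ normal by Proposition \ref{prop:res}(1), without regard to $\Phi$. Then apply $\Mon(n)$ again. We get a standard dominant morphism $\Phi':M'\to N'$, with target coordinates $(x',z')$ and corresponding form $\omega'$. The old functions $u_i$ and the nonzero $f_i$ are still normal. Since $\omega$ is a nonzero multiple of $\omega'$, equation \eqref{eq:rel} holds with $\omega'$ in place of $\omega$.

The group $\La_{N'}$ contains $\La_N$ and has the same rank. So the values of $x'_1,\dots,x'_p,u_{p+1},\dots,u_r$ are independent. The $z'_l$ are transverse coordinates of $M'$. By Lemma \ref{lem:rank}(2), the forms $dx'_j/x'_j$, $dz'_l$ and $du_i/u_i$, $i>p$, are part of a basis of $\Omega_{M'}$. It follows that
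\[
J(\Phi',\psi)=(f_{p+1},\dots,f_r).
\]
We finish by ordering the nonzero $f_i$ by divisibility, using Lemma \ref{lem:perron} and Remark \ref{rem:comb}.

\medskip\noindent
\emph{Case 2: there is a free coordinate $w$.} Write $M=M_0\times\IK$, so that $\Phi(y,w)=\Phi_0(y)$ for a dominant morphism $\Phi_0:M_0\to N$. If $\p\psi/\p w=0$, we apply the inductive hypothesis on $M_0$.

Otherwise, make $\p\psi/\p w$ normal by a triangular modification, using Proposition \ref{prop:res}(2). In the new coordinates, $\Phi$ depends only on $y'$, and
\[
\frac{\p\psi}{\p w'}=\frac{\p\psi}{\p w}\,\frac{\p w}{\p w'}
\]
is normal. We drop the primes. Again $\Phi(y,w)=\Phi_0(y)$, where $\Phi_0$ is dominant but need not be standard.

Write $\p\psi/\p w$ as $u^\ga$ times a unit, and put $\psi_0(y):=\psi(y,0)$. By (Q2), $\psi-\psi_0$ is $u^\ga w$ times a unit. Absorbing this unit into $w$, we get
\[
\psi=\psi_0(y)+f(y)\,w,\qquad f\ \text{ normal}.
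\]
This expression survives every modification of $M_0$. By induction on $m$, we can therefore assume that $(\Phi_0,\psi_0)$ is pre-monomial. Then $J(\Phi)=(1)$, and
\[
\omega\wedge d\psi=\omega\wedge d\psi_0+fw\;\omega\wedge\frac{df}{f}+f\,\omega\wedge dw .
\]
Only the last term contains $dw$, and its coefficients generate $(f)$. Hence $J(\Phi,\psi)$ is generated by $f$ and $J(\Phi_0,\psi_0)$. It has at most two generators, which are normal, and we finish by ordering them by divisibility.
\end{proof}

\subsection{Monomialization}

\begin{proof}[Proof that $\Mon(n)$ and $\Pre(n)$ imply $\Mon(n+1)$]
Let $\Psi$ have a target of dimension $n+1$. Make both divisors independent. If the divisor of the target has $n+1$ components, then $\Psi$ is standard, by Lemma \ref{lem:rank}(1).

Otherwise the target has a transverse coordinate, and $\Psi=(\Phi,\psi):M\to N\times\IK$. Every modification of $\Phi$ induces one of $\Psi$. By $\Mon(n)$, we can assume that $\Phi$ is standard.

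If $\Phi$ is not dominant, some transverse coordinate of the target pulls back to zero. We apply $\Mon(n)$ to the other $n$ components of $\Psi$, and $\Psi$ becomes standard. If $\Phi$ is dominant, we apply $\Pre(n)$ and then Proposition \ref{prop:premon}.
\end{proof}

\subsection{Coverings}\label{subsec:cover}

\begin{proof}[Proof of Theorem \ref{thm:main}]
The letters $M$ and $N$ again denote manifolds. Let $\xi$ be a generic point of the germ of $M$ at some point. The modification given by Theorem \ref{thm:germ} is represented by a diagram \eqref{eq:main}, which we index by $\xi$. We can take $V_\xi$ and $W_\xi$ to be coordinate charts on which \eqref{eq:standard} holds. The diagram satisfies (1) by construction, and (3) by Lemma \ref{lem:open}. It remains to select a family satisfying (2).

\medskip\noindent
\emph{The source, in the quasianalytic and analytic cases.} Choose a compact neighbourhood $K_\xi$ of the origin of $V_\xi$. It belongs to the lifting of $\xi$, so $\s_\xi(K_\xi)\in\xi$. Let $V\subset M$ be open and relatively compact. We claim that finitely many of the compact sets $\s_\xi(K_\xi)$ cover $V$.

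If not, all finite intersections of the open sets $V\setminus\s_\xi(K_\xi)$ are nonempty. These sets and the dense open subsets of $M$ then belong to a common ultrafilter $\xi_0$. It converges to a point of $\overline V$ and contains no nowhere dense set, so it is a generic point. But it contains both $\s_{\xi_0}(K_{\xi_0})$ and $V\setminus\s_{\xi_0}(K_{\xi_0})$, which is impossible. This proves the claim. Exhausting $M$ by a sequence of such sets $V$, we get a countable semiproper covering.

\medskip\noindent
\emph{The source, in the algebraic case.} Suppose first that $\IK$ is algebraically closed. We may assume that $M=\operatorname{Spec}B$ is affine and irreducible. Let $Z$ be the set of valuation rings that contain $B$, in an algebraic closure of its fraction field. For finitely generated $B$-subalgebras $C$ of that field, the sets $Z(C):=\{R\in Z:C\subset R\}$ form a basis of a quasi-compact topology on $Z$ \cite[Ch.\,VI, \S17, Thm.\,40]{ZS}.

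Every $R_1\in Z$ contains some $R\in Z$ with residue field $\IK$. Indeed, the image of $B$ in the residue field of $R_1$ admits a $\IK$-homomorphism to $\IK$. This extends to a $\IK$-valued place of that residue field, which we compose with the place of $R_1$.

The ring $R$ defines a generic point $\xi$ at a closed point of $M$. We can take $V_\xi=\operatorname{Spec}C_\xi$ with $B\subset C_\xi\subset R\subset R_1$. So the sets $Z(C_\xi)$ cover $Z$, and finitely many of them suffice. Every point of $M$ is the centre of a member of $Z$. Hence the corresponding $\s_\xi$ cover $M$.

For general $\IK$, carry out this construction over an algebraic closure. The finitely many diagrams, with their centres and coordinates, are defined over a finite extension $\IL$. Compose them with the \'etale surjections $M_\IL\to M$ and $N_\IL\to N$. Condition (3) still holds, since the proof of Lemma \ref{lem:open} works over the residue field of the point considered.

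\medskip\noindent
\emph{The target.} The theorem does not require $\Phi_\la$ to be surjective, so one more diagram is enough. By the rank theorem (generic smoothness, in the algebraic case), $\Phi$ is monomial on some nonempty open subset of $M\setminus D$. Take this subset as $V_\la$, and the identity of $N$ as $\tau_\la$.
\end{proof}

\end{document}
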